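\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{sectsty}
\usepackage{hyperref}
\allsectionsfont{\centering}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rmk}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{corA}[theoA]{Corollary}
\numberwithin{equation}{section}

\def\G{{\mathbf{G}}}
\def\H{{\mathbf{H}}}
\def\K{{\mathbf{K}}}
\def\L{{\mathbf{L}}}
\def\M{{\mathbf{M}}}
\def\P{{\mathbf{P}}}
\def\R{{\mathbf{R}}}
\def\S{{\mathbf{S}}}
\def\T{{\mathbf{T}}}
\def\U{{\mathbf{U}}}
\def\D{{\mathbf{D}}}
\def\Y{{\mathbf{Y}}}
\def\cent{{\mathbf{C}}}
\def\n{{\mathbf{N}}}
\def\z{{\mathbf{Z}}}
\def\CL{{\mathcal{L}}}
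\def\E{{\mathcal{E}}}
\def\irr{{\rm Irr}}
\def\bl{{\rm bl}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ul}[1]{\underline{#1}}

\title{\bf An explicit contraction for Webb's conjecture\\ in generalised Harish-Chandra theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In analogy with Webb's conjecture, Rossi attached a simplicial complex to each irreducible character of a finite reductive group. He showed by discrete Morse theory that its orbit space is contractible when $e$-cuspidal pairs are unique up to conjugation. We prove this theorem by writing down a single straight-line homotopy, using nothing beyond the definitions. By a separate argument, we then show that the uniqueness hypothesis is always satisfied.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group of order divisible by a prime $\ell$. Webb \cite{Web87} predicted that the complex of non-trivial $\ell$-subgroups of $G$ becomes contractible after dividing by the conjugation action. The first proof is due to Symonds \cite{Sym98}. Among the later ones, those of Bux \cite{Bux99} and Steinberg \cite{Ste} rest on two different versions of discrete Morse theory.

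For a finite reductive group $\G^F$, a positive integer $e$ and a character $\chi\in\irr(\G^F)$, Rossi \cite{Ros} posed the same question for the order complex $\Delta(\CL_e^\star(\chi))$ of the poset of $e$-pairs strictly below $(\G,\chi)$. This complex is empty when $\chi$ is $e$-cuspidal, a case tacitly excluded in \cite{Ros}. His main result \cite[Theorem A]{Ros} answers the question under a conjugacy condition on $e$-cuspidal pairs (see Definition \ref{def:HC}).

\begin{theoA}[Rossi]
\label{thm:Main}
Let $e\geq 1$ and let $\chi\in\irr(\G^F)$ be a character that is not $e$-cuspidal. Assume {\rm($e$-HC-conj)} below $\chi$. Then $\Delta(\CL_e^\star(\chi))/\G^F$ is contractible.
\end{theoA}

The proof in \cite{Ros}, the only one known to us, verifies a criterion of Bux \cite[Corollary 13]{Bux99}. That criterion is in turn proved by an induction on descending links in Bestvina--Brady Morse theory. Our main purpose is to replace all of this by the formula
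\[(x,t)\longmapsto (1-t)x+tc,\]
where $c$ is any $e$-cuspidal pair below the chain supporting the point $x$. In the orbit space the choice of $c$ makes no difference, and the formula defines a contraction. No Morse theory, induction or cell structure on the quotient is needed.

The group theory in this argument is Rossi's observation that the smallest Levi subgroup in a chain fixes the whole chain. The importance of stabilisers acting transitively on minimal vertices was recognised by Bux. Steinberg's matching likewise extends a chain by a term that is unique up to the stabiliser. The point added here is that one choice of $c$ serves for all faces of a simplex at once, so that the deformation can be carried out in a single step.

There is a difference between the condition ($e$-HC-conj) as it is used in the proofs of \cite{Ros}, which is the form adopted here, and the formally weaker condition printed in \cite[Definition 3.1]{Ros} (see Remark \ref{rmk:Readings}). In order to cover the printed statement as well, we prove in the second half of the paper that the stronger form always holds.

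\begin{theoA}
\label{thm:Conjugacy}
For every $e\geq 1$ and every $\chi\in\irr(\G^F)$, the $e$-cuspidal pairs $(\L,\lambda)\ll_e(\G,\chi)$ form a single $\G^F$-conjugacy class.
\end{theoA}

This was known for unipotent characters \cite{BMM93}, and in cases where $e$ is the order of $q$ modulo a suitable prime $\ell$, with $\mathbb{F}_q$ the field of definition (see \cite{CE99}, \cite{Ros24} and the list in \cite[Remark 3.3]{Ros}). We are not aware of an earlier proof in general. We create such a prime by passing to $\mathbb{F}_{q^m}$ through the Glauberman correspondence, and then adapt the block theoretic arguments of Brou\'e--Malle--Michel \cite{BMM93} and Cabanes--Enguehard \cite{CE99}. This kind of base change appears in the work of Cotner \cite{Cot-a}, \cite{Cot-b} on Lusztig series and the Mackey formula, and it is applied to character sheaves in \cite{CSG}. The related use of restriction of scalars goes back to Digne \cite{Dig99}. Together, the two theorems settle Rossi's question.

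\begin{corA}
\label{cor:Main}
The space $\Delta(\CL_e^\star(\chi))/\G^F$ is contractible for every $e\geq 1$ and every $\chi\in\irr(\G^F)$ that is not $e$-cuspidal.
\end{corA}

Sections \ref{sec:Complex} and \ref{sec:HC} contain the definitions. Section \ref{sec:Proof A} contains the proof of Theorem \ref{thm:Main}, which is the complete replacement for the argument of \cite{Ros} and \cite{Bux99}. The last two sections go beyond what is proved in those papers and play no part in that proof: Section \ref{sec:Base change} sets up the base change, and Section \ref{sec:Proof B} deduces Theorem \ref{thm:Conjugacy} and Corollary \ref{cor:Main}.

\section{The simplicial complex of an irreducible character}
\label{sec:Complex}

Throughout, $\G$ is a connected reductive group in characteristic $p$, with Frobenius endomorphism $F$ for an $\mathbb{F}_q$-structure, and $e$ is a positive integer. An \textit{$e$-torus} is an $F$-stable torus whose order polynomial is a power of the cyclotomic polynomial $\Phi_e$. We write $\T_e$ for the largest $e$-torus in an $F$-stable torus $\T$. The \textit{$e$-split Levi subgroups} are the centralisers in $\G$ of $e$-tori, and each of them satisfies $\L=\cent_\G(\z^\circ(\L)_e)$.

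An \textit{$e$-pair} $(\L,\lambda)$ consists of an $e$-split Levi subgroup $\L$ and a character $\lambda\in\irr(\L^F)$. We write $(\L,\lambda)\leq_e(\M,\mu)$ if $\L\leq\M$ and $\langle\R_\L^\M(\lambda),\mu\rangle\neq 0$, where $\R_\L^\M$ is Lusztig induction with respect to some parabolic subgroup of $\M$ with Levi complement $\L$. The transitive closure $\ll_e$ of $\leq_e$ is a partial order on the finite set of $e$-pairs, and it is preserved by $\G^F$-conjugation.

\begin{defin}
For $\chi\in\irr(\G^F)$, let $\CL_e^\star(\chi)$ be the poset of $e$-pairs $(\L,\lambda)\ll_e(\G,\chi)$ with $\L\neq\G$. We regard its order complex $\Delta(\CL_e^\star(\chi))$ as the space of formal convex combinations of elements of $\CL_e^\star(\chi)$ whose support is a chain. The group $\G^F$ acts linearly on these combinations.
\end{defin}

\section{Conjugacy of cuspidal pairs}
\label{sec:HC}

An $e$-pair is \textit{$e$-cuspidal} if it is minimal for $\ll_e$, and $\chi$ is $e$-cuspidal if $(\G,\chi)$ is. By finiteness, every $e$-pair lies above, or is equal to, an $e$-cuspidal pair.

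\begin{defin}
\label{def:HC}
The condition \textit{{\rm($e$-HC-conj)} holds below $\chi$} if, for each $(\K,\kappa)\ll_e(\G,\chi)$, including $(\G,\chi)$ itself, any two $e$-cuspidal pairs $(\L,\lambda)\ll_e(\K,\kappa)$ are $\K^F$-conjugate.
\end{defin}

\begin{rmk}
\label{rmk:Readings}
In \cite[Definition 3.1]{Ros} the last occurrence of $\ll_e$ is printed as $\leq_e$. However, the proof of \cite[Theorem A]{Ros} applies the condition to all minimal vertices of the poset, and therefore uses it in the form given above. The two forms agree if $\leq_e$ is transitive, as is expected (see \cite[Notation 1.11]{CE99}). We do not assume this. Instead, Theorem \ref{thm:Conjugacy} shows that both forms are always true.
\end{rmk}

\section{Proof of Theorem \ref{thm:Main}}
\label{sec:Proof A}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Put $X=\Delta(\CL_e^\star(\chi))$, which is non-empty, and let $\pi:X\to X/\G^F$ be the projection. Given $x\in X$, let $(\K,\kappa)$ be the least pair in its support and choose an $e$-cuspidal pair $c\ll_e(\K,\kappa)$. The support of $x$ together with $c$ is again a chain, so we may set
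\[h(x,t):=\pi\big((1-t)x+tc\big)\qquad(0\leq t\leq 1).\]

\textit{The value $h(x,t)$ does not depend on $c$.} By hypothesis, any other choice has the form $gc$ with $g\in\K^F$. Each pair $(\M,\mu)$ in the support of $x$ is fixed by $g$, because $g\in\K^F\leq\M^F$. Hence $gx=x$, and
\[(1-t)x+t\,gc=g\big((1-t)x+tc\big).\]

\textit{The map $h$ is continuous.} The least vertex of a maximal simplex is $e$-cuspidal, and it is an admissible choice of $c$ for every point of that closed simplex. There, $h$ is a straight-line homotopy followed by $\pi$. Finitely many such closed simplices cover $X$.

Finally, if $c$ is admissible for $x$ and $g\in\G^F$, then $gc$ is admissible for $gx$, so $h(gx,t)=h(x,t)$. As $\pi\times{\rm id}$ is an open surjection, $h$ descends to a continuous map $(X/\G^F)\times[0,1]\to X/\G^F$. This is the identity at $t=0$. It is constant at $t=1$, since all $e$-cuspidal pairs below $(\G,\chi)$ are $\G^F$-conjugate.
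\end{proof}

\begin{rmk}
The converse \cite[Theorem C]{Ros} needs no Morse theory either. Suppose only that $\Delta(\CL_e^\star(\kappa))/\K^F$ is connected for every $(\K,\kappa)\ll_e(\G,\chi)$ that is not $e$-cuspidal. By induction on $\dim(\G)$, the $e$-cuspidal pairs below any vertex $(\K,\kappa)$ of $X$ are $\K^F$-conjugate. Label the vertex by their $\G^F$-class. Comparable vertices have the same label, as do conjugate vertices. The labels thus define a locally constant function on $X/\G^F$, which must be constant, and so ($e$-HC-conj) holds below $\chi$. In particular, any proof of the printed statement has to yield the condition in the form of Definition \ref{def:HC}.
\end{rmk}

\section{Base change and the Glauberman correspondence}
\label{sec:Base change}

We now turn to Theorem \ref{thm:Conjugacy}. Let $W$ be the Weyl group of $\G$ and $r$ the rank of $\G$. Fix a prime $m$ larger than $6$, $q$, $r+1$, $|W|$ and $|\G^F|$, and larger than the finitely many numbers $|\langle\R_\L^\M(\lambda),\mu\rangle|$, where $\L\leq\M$ are $F$-stable Levi subgroups of $\G$ and $\lambda,\mu$ are irreducible. One more lower bound, depending only on $(\G,F)$ and $e$, is imposed in the proof of Lemma \ref{lem:Tori}. Since $em>6$, Zsigmondy's theorem gives a prime $\ell$ modulo which $q$ has order $em$. Then $\ell>m$, and $q^m$ has order $e$ modulo $\ell$.

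For an $F$-stable closed subgroup $\H$ of $\G$ or of $\G\times\G$, write $\wh{H}:=\H^{F^m}$. The orbits of $F$ on $\wh H$ have size $1$ or $m$, so $|\wh H|\equiv|\H^F|\not\equiv 0\pmod m$. The Glauberman correspondence \cite[Theorems 13.1 and 13.14]{Isa76} is a bijection $\lambda\mapsto\wh\lambda$ from $\irr(\H^F)$ to the set of $F$-invariant members of $\irr(\wh H)$. It is characterised by the fact that $\lambda$ is the only constituent of $\wh\lambda|_{\H^F}$ with multiplicity prime to $m$, and this multiplicity is $\pm1$ modulo $m$. The other irreducible characters of $\wh H$ fall into $F$-orbits of size $m$, and the members of an orbit agree on $\H^F$. Hence every $F$-invariant virtual character $f$ of $\wh H$ satisfies
\begin{equation}
\label{eq:Glauberman}
\langle f|_{\H^F},\lambda\rangle\equiv\pm\langle f,\wh\lambda\rangle\pmod m.
\end{equation}

For any subgroup $\H\leq\G$, put $\ul\H:=\H^m$. On $\ul\G$ consider the Frobenius endomorphism $\ul F$ and the automorphism $\sigma$ commuting with it, given by
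\[\ul F(x_1,\dots,x_m)=(F(x_m),F(x_1),\dots,F(x_{m-1})),\qquad\sigma(x_1,\dots,x_m)=(x_2,\dots,x_m,x_1).\]
If $\H$ is $F$-stable, we identify $\wh H$ with $\ul\H^{\ul F}$ through $x\mapsto(x,F(x),\dots,F^{m-1}(x))$. Then $\sigma$ acts on $\wh H$ as $F$. If $\R_\L^\M$ is formed with the parabolic subgroup $\P$, we form $\R_{\ul\L}^{\ul\M}$ with $\ul\P$. This map and its adjoint ${}^*\R_{\ul\L}^{\ul\M}$ commute with $\sigma$.

We claim no novelty for the next lemma (compare \cite{Dig99}, \cite{Cot-a} and \cite{Cot-b}), but we include its short proof.

\begin{lem}
\label{lem:Congruence}
Let $\L\leq\M$ be $F$-stable Levi subgroups of $\G$, $\lambda\in\irr(\L^F)$ and $\mu\in\irr(\M^F)$. Then
\[\big\langle\R_{\ul\L}^{\ul\M}(\wh\lambda),\wh\mu\big\rangle\equiv\pm\big\langle\R_\L^\M(\lambda),\mu\big\rangle\pmod m.\]
In particular, the left-hand side is prime to $m$ if and only if $\langle\R_\L^\M(\lambda),\mu\rangle\neq0$.
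\end{lem}

\begin{proof}
Let $\U$ be the unipotent radical of $\P$ and set $\Y=\{x\in\M\mid x^{-1}F(x)\in\U\}$. The group $A=\M^F\times\L^F$ acts on $\Y$ by left and right translation. The Lefschetz numbers $\Lambda(a)={\rm Lef}(a,\Y)$ form an integer valued virtual character of $A$, and by definition $\langle\R_\L^\M(\lambda),\mu\rangle=\langle\Lambda,\mu\times\overline\lambda\rangle$. Define $\ul\Y$ and $\ul\Lambda$ in the same way from $\ul\M$, $\ul\U$ and $\ul F$. Then $\sigma$ acts on $\ul\Y$ with fixed points $\Y$, and $\ul\Lambda$ is an $F$-invariant virtual character of $\wh M\times\wh L$.

By \cite[Theorem 3.2]{DL76}, an automorphism of finite order with $p'$-part $s$ and $p$-part $u$ has the same Lefschetz number as $u$ acting on the fixed points of $s$. Decompose $a\in A$ as $a=su$ in this way. Since $\sigma$ commutes with $A$ and its order $m$ is prime to $p|A|$, we obtain
\[{\rm Lef}(a\sigma,\ul\Y)={\rm Lef}(u,\ul\Y^{s\sigma})={\rm Lef}(u,\Y^s)=\Lambda(a).\]
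The integers ${\rm Lef}(a\sigma,\ul\Y)$ and $\ul\Lambda(a)$ are values of one virtual character at elements with the same $m'$-part, so they are congruent modulo $m$. As $m\nmid|A|$, it follows that $\langle\ul\Lambda|_A,\mu\times\overline\lambda\rangle\equiv\langle\Lambda,\mu\times\overline\lambda\rangle\pmod m$. Now apply \eqref{eq:Glauberman} to $\ul\Lambda$, noting that the correspondence respects direct products and complex conjugation by its characterisation. The last assertion follows from the choice of $m$.
\end{proof}

For an $e$-split Levi subgroup $\L$ of $\G$, let $Z_\L$ be the Sylow $\ell$-subgroup of $(\z^\circ(\L)_e)^{F^m}$. We show next that $\L$ can be recovered from $Z_\L$.

\begin{lem}
\label{lem:Tori}
Let $\T$ be an $F$-stable torus and $\L$ an $e$-split Levi subgroup of $\G$.
\begin{enumerate}
\item The Sylow $\ell$-subgroup of $\wh T$ lies in $\T_e$.
\item There exists $z\in Z_\L$ with $\cent_\G(z)=\L$. Consequently $\cent_\G(Z_\L)=\L$, and $|\n_{\wh G}(Z_\L):\wh L|$ is prime to $\ell$.
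\end{enumerate}
\end{lem}

\begin{proof}
Consider any torus $\T'$ over $\mathbb{F}_q$ of dimension at most $r$. On its character lattice $F$ acts as $q\phi$ with $\phi$ of finite order, and its order polynomial $P$ is the characteristic polynomial of $\phi$. If $\Phi_d$ divides $P$, then every prime divisor of $d$ is at most $r+1$, so $d$ is prime to $m\ell$. Hence $\phi^m$ also has characteristic polynomial $P$, and $|\T'^{F^m}|=P(q^m)$. Moreover, for such $d$, the prime $\ell$ divides $\Phi_d(q^m)$ exactly when $d=e$. Thus $\ell$ divides $|\T'^{F^m}|$ if and only if $\T'_e\neq1$. Taking $\T'=\T/\T_e$ proves (i).

Put $\S=\z^\circ(\L)_e$ and fix a faithful representation $V$ of $\G$. Let $\Omega$ be the set of quotients of two distinct weights of $\S$ on $V$. If $z\in\S$ satisfies $\alpha(z)\neq1$ for all $\alpha\in\Omega$, then the eigenspaces of $z$ are the weight spaces of $\S$, whence $\cent_\G(z)=\cent_\G(\S)=\L$. For $\alpha\in\Omega$, the group $\D_\alpha=\bigcap_{i\geq0}\ker(\alpha\circ F^i)$ is a proper $F$-stable closed subgroup of $\S$. These data do not involve $m$ and there are finitely many $\L$. We may therefore require $m$ to exceed all the numbers $|\Omega|$ and $|\D_\alpha:\D_\alpha^\circ|$.

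Suppose that some $\alpha\in\Omega$ is trivial on the $F$-stable group $Z_\L$. Then $Z_\L\leq\D_\alpha$, and so $Z_\L\leq\D_\alpha^\circ$ because $\ell>m$. But $\S/\D_\alpha^\circ$ is a non-trivial $e$-torus, so by the first paragraph and Lang's theorem $\ell$ divides $|\S^{F^m}:(\D_\alpha^\circ)^{F^m}|$. This is a contradiction. Each $\alpha\in\Omega$ therefore has a kernel of index at least $\ell$ in $Z_\L$. Fewer than $\ell$ such subgroups cannot cover $Z_\L$, so $z$ exists. Finally, $\n_{\wh G}(Z_\L)$ normalises $\cent_\G(Z_\L)=\L$, and $|\n_\G(\L):\L|\leq|W|<\ell$.
\end{proof}

\section{Proof of Theorem \ref{thm:Conjugacy} and Corollary \ref{cor:Main}}
\label{sec:Proof B}

Besides the transitivity of Lusztig induction, we use three standard facts. They hold for any connected reductive group $\H$ with Frobenius endomorphism $F$ and any $F$-stable Levi subgroup $\L$ of $\H$. Below, $\T$ is an $F$-stable maximal torus and $\theta\in\irr(\T^F)$.

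\begin{enumerate}[label=(D\arabic*)]
\item The virtual characters $\R_\T^\H(\theta)$ attached to distinct $\H^F$-classes of pairs $(\T,\theta)$ are orthogonal, and their span contains the regular character. Each has degree $\pm|\H^F:\T^F|_{p'}$, and its scalar product with itself is at most $|(\n_\H(\T)/\T)^F|$ (see \cite[6.8, 7.1 and 7.5]{DL76}).
\item If the centraliser in $\H$ of the semisimple part of $x\in\L^F$ lies in $\L$, then ${}^*\R_\L^\H(\psi)(x)=\psi(x)$ for every class function $\psi$ on $\H^F$. This is a special case of the character formula \cite[Proposition 12.2]{DM91}.
\item Let $\E(\H^F,\ell')$ be the set of constituents of those $\R_\T^\H(\theta)$ with $\theta$ of order prime to $\ell$. Its members have the $\ell$-elements of $\z(\H)^F$ in their kernel. Moreover, ${}^*\R_\L^\H$ maps it into the span of $\E(\L^F,\ell')$, because Lusztig induction preserves Lusztig series \cite[Proposition 15.7]{CE04}.
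\end{enumerate}

We also need three facts about the $\ell$-blocks of a finite group $H$. We write $\bl(\psi)$ for the block of an irreducible character $\psi$, and $b^H$ for Brauer induction, which is transitive.

\begin{enumerate}[label=(B\arabic*)]
\item Let $z\in H$ be an $\ell$-element and $\psi\in\irr(H)$. The function $y\mapsto\psi(zy)$ on the $\ell$-regular elements of $\cent_H(z)$ is a linear combination of irreducible Brauer characters from blocks $b$ with $b^H=\bl(\psi)$. This is Brauer's second main theorem \cite[Theorem 5.2]{Nav98}.
\item Let $Z$ be a central $\ell$-subgroup of $H$ and let $\psi\in\irr(H/Z)$ have defect zero. Then the block of $H$ containing $\psi$ has defect group $Z$, and $\psi$ is its only irreducible character with $Z$ in the kernel \cite[Theorems 9.10 and 9.12]{Nav98}.
\item Let $Z$ be an abelian $\ell$-subgroup of $H$ with $|\n_H(Z):\cent_H(Z)|$ prime to $\ell$, and let $b$ be a block of $\cent_H(Z)$ with defect group $Z$. Then $b^H$ has defect group $Z$, and two such pairs $(Z,b)$ with the same block $b^H$ are $H$-conjugate. This follows from Brauer's extended first main theorem (see \cite[Chapter 9]{Nav98}).
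\end{enumerate}

The first step converts the order relation on $e$-pairs into induction of blocks.

\begin{lem}
\label{lem:Blocks}
For every $e$-pair $(\M,\mu)$ we have $\wh\mu\in\E(\wh M,\ell')$. If $(\L,\lambda)\leq_e(\M,\mu)$, then $\bl(\wh\lambda)^{\wh M}=\bl(\wh\mu)$.
\end{lem}

\begin{proof}
By (D1), $\mu$ occurs in some $\R_\T^\M(\theta)$. Then $\wh\mu$ occurs in $\R_{\ul\T}^{\ul\M}(\wh\theta)$ by Lemma \ref{lem:Congruence}. The $F$-invariant linear character $\wh\theta$ is trivial on $\{t^{-1}F(t)\mid t\in\wh T\}$, a subgroup of index $|\T^F|<\ell$. This proves the first assertion.

Put $f={}^*\R_{\ul\L}^{\ul\M}(\wh\mu)$ and take $z\in Z_\L$ as in Lemma \ref{lem:Tori}. The centraliser of $z$ in $\ul\M$ is $\prod_i\cent_\M(F^i(z))=\ul\L$. If $y\in\wh L=\cent_{\wh M}(z)$ is $\ell$-regular, then $z$ is a power of the semisimple part of $zy$. Thus (D2) and (D3) give
\[\wh\mu(zy)=f(zy)=f(y).\]
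Let $f_b$ be the part of $f$ belonging to the block $b=\bl(\wh\lambda)$. It is $F$-invariant, since $f$ and $b$ are. By \eqref{eq:Glauberman} and Lemma \ref{lem:Congruence},
\[\langle f_b|_{\L^F},\lambda\rangle\equiv\pm\langle f,\wh\lambda\rangle\not\equiv0\pmod m.\]
Hence $f_b$ does not vanish identically on $\L^F$, whose elements are all $\ell$-regular. The expansion of $y\mapsto f(y)$ in irreducible Brauer characters therefore involves the block $b$, and (B1) yields $b^{\wh M}=\bl(\wh\mu)$.
\end{proof}

The second step shows that $e$-cuspidal pairs give rise to blocks of central defect.

\begin{lem}
\label{lem:Defect}
If $(\L,\lambda)$ is an $e$-cuspidal pair, then $\wh\lambda$ is a character of defect zero of $\wh L/Z_\L$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Blocks} and (D3), the kernel of $\wh\lambda$ contains $Z_\L$. Let $\rho_1,\dots,\rho_k$ be the distinct Deligne--Lusztig characters of $(\ul\L,\ul F)$ with $a_i:=\langle\rho_i,\wh\lambda\rangle\neq0$, and put $n_i=\langle\rho_i,\rho_i\rangle$. A maximal torus of $\ul\L$ is a product of $m$ maximal tori of $\L$, and an $\ul F$-fixed element of its Weyl group is determined by its first coordinate. So (D1) gives $n_i\leq|W|$. Bessel's inequality and the orthogonal expansion of the regular character now show that
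\begin{equation}
\label{eq:Degree}
\sum_i a_i^2\leq|W|<m\qquad\text{and}\qquad\wh\lambda(1)=\sum_i\frac{a_i\,\rho_i(1)}{n_i}.
\end{equation}
In particular, $k<m$ and each $a_i$ is prime to $m$.

Fix $i$. Since $\sigma$ permutes $\rho_1,\dots,\rho_k$ and $k<m$, it fixes $\rho_i$. The $\wh L$-class of pairs affording $\rho_i$ is then $\sigma$-stable and has size prime to $m$, so it contains a $\sigma$-fixed pair. Such a pair has the form $(\ul\T,\wh\theta)$, with $\T$ an $F$-stable maximal torus of $\L$ and $\theta\in\irr(\T^F)$. By Lemma \ref{lem:Congruence}, $\lambda$ occurs in $\R_\T^\L(\theta)$.

As $\z^\circ(\L)_e\leq\T_e$, the $e$-split Levi subgroup $\K=\cent_\G(\T_e)$ lies between $\T$ and $\L$. By transitivity of Lusztig induction, $(\K,\kappa)\leq_e(\L,\lambda)$ for some $\kappa$. Cuspidality forces $\K=\L$, that is, $\T_e=\z^\circ(\L)_e$. By Lemma \ref{lem:Tori} (i), $Z_\L$ is the Sylow $\ell$-subgroup of $\wh T$, so $|\wh L:Z_\L|_\ell$ divides $\rho_i(1)$. This holds for every $i$, and $n_i<\ell$. By \eqref{eq:Degree}, $|\wh L:Z_\L|_\ell$ divides $\wh\lambda(1)$.
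\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Conjugacy}]
Let $(\L,\lambda)$ and $(\K,\kappa)$ be $e$-cuspidal pairs below $(\G,\chi)$ for $\ll_e$. By Lemma \ref{lem:Blocks} and transitivity of Brauer induction,
\[\bl(\wh\lambda)^{\wh G}=\bl(\wh\chi)=\bl(\wh\kappa)^{\wh G}.\]
By Lemma \ref{lem:Tori} (ii), Lemma \ref{lem:Defect} and (B2), the pairs $(Z_\L,\bl(\wh\lambda))$ and $(Z_\K,\bl(\wh\kappa))$ satisfy the hypotheses of (B3) in $\wh G$. Some element of $\wh G$ therefore conjugates the first to the second. It takes $\L=\cent_\G(Z_\L)$ to $\K=\cent_\G(Z_\K)$, and it takes $\wh\lambda$ to $\wh\kappa$ by (B2).

The elements of $\wh G$ taking $(\L,\wh\lambda)$ to $(\K,\wh\kappa)$ thus form a coset of a subgroup. This coset is $F$-stable and has size prime to $m$, so it contains some $g\in\G^F$. Then $g$ takes $\L^F$ to $\K^F$, and it takes $\lambda$ to $\kappa$ by the characterisation of the Glauberman correspondence.
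\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Main}]
If $\K$ is an $e$-split Levi subgroup of $\G$, then the $e$-pairs of $\K$ are the $e$-pairs $(\L,\lambda)$ of $\G$ with $\L\leq\K$. Applying Theorem \ref{thm:Conjugacy} to each such $\K$ shows that ($e$-HC-conj) holds below $\chi$. The result now follows from Theorem \ref{thm:Main}.
\end{proof}

\end{document}
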